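\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dd}{{\mathbf d}}
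\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Rational singularities of normalized orbit closures
for special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a special biserial algebra over an algebraically closed
field of characteristic zero.
We prove that the normalization of the orbit closure of any
indecomposable $A$-module has rational singularities.
The same holds for every module whose band summands lie in pairwise
different tubes, in particular for all direct sums of string modules.
These orbit closures may contain infinitely many orbits and need not
be normal.
The proof passes through characteristic two, where it combines
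modules over Borel subgroups, Frobenius splitting and Smith theory.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$.
If $A$ is a finitely generated $k$-algebra, then the $A$-module
structures on $k^d$ form an affine variety $\mod_A^d(k)$.
The group $\GL_d(k)$ acts on it by change of basis, and we write
$\ov{\CO}_M$ for the closure of the orbit of a module $M$.
We study the singularities of these varieties for a class of tame
algebras.

Let $Q=(Q_0,Q_1)$ be a finite quiver.
Give every vertex two \emph{sides}, let $H$ be the set of all sides,
and let $\bar h$ denote the side opposite to $h$.
We call $Q$ a \emph{quiver with sides} if every arrow $a$ is attached
to a side $s(a)$ of its source and to a side $t(a)$ of its target, in
such a way that both maps $s,t:Q_1\to H$ are injective.
We then put
$$
\Lambda=kQ/(ba;\; t(a)=s(b)).
$$
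This is a gentle algebra, possibly of infinite dimension.
Every special biserial algebra is a factor of such an algebra.
Indeed, at each vertex the nonzero compositions form a partial
matching between at most two incoming and at most two outgoing
arrows, so the arrows can be distributed over two sides with matched
arrows on opposite sides.

Every finite dimensional $\Lambda$-module is a direct sum of string
modules and of band modules $B(\gamma,T_\gamma)$, where the bands
$\gamma$ are pairwise nonisomorphic and the $T_\gamma$ are invertible
matrices (\cite{GP}, \cite{BR}, \cite{CB}; the definitions are
recalled in Section~\ref{proof1}).
We say that the module is \emph{nonderogatory} if each $T_\gamma$ has
only one Jordan block for each eigenvalue.
This puts no restriction on the string summands or their
multiplicities.
Our main result is the following.

\begin{thm} \label{main1}
Assume that $k$ has characteristic zero.
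Let $A$ be a factor algebra of $\Lambda$ and let $M$ be a point of
$\mod_A^d(k)$ which is nonderogatory as a $\Lambda$-module.
Then the normalization of $\ov{\CO}_M$ has rational singularities.
\end{thm}

Indecomposable modules are nonderogatory, and rational singularities
are Cohen--Macaulay. Thus we obtain:

\begin{cor} \label{indec}
Let $M$ be an indecomposable module over a special biserial algebra
in characteristic zero.
Then the normalization of $\ov{\CO}_M$ is Cohen--Macaulay and has
rational singularities.
\end{cor}

For an arbitrary algebra, Zwara \cite{Zreg} proved that $\ov{\CO}_M$
is regular along every orbit of codimension one.
Orbit closures are known to be normal and Cohen--Macaulay for the
polynomial algebra in one variable \cite{KP}, for quivers of types
$\BA_n$ and $\BD_n$ (\cite{BZ1}, \cite{BZ2}) and for Brauer tree
algebras \cite{SZ}; see also \cite{MT} for circular complexes.
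In these cases an orbit closure contains finitely many orbits.
Tame algebras behave differently.
Over the Kronecker algebra, which is gentle, there is a direct sum of
two string modules whose orbit closure is neither unibranch nor
Cohen--Macaulay \cite{Zbad}.
Hence the normalization cannot be omitted from Theorem~\ref{main1}.
The closest earlier statement that we know is due to L\H{o}rincz and
Weyman \cite{LW}: for an extended Dynkin quiver, the normalized orbit
closure of a so-called 1-step representation has rational
singularities.
Theorem~\ref{main1} applies also to algebras of non-polynomial growth.

We shall deduce Theorem~\ref{main1} from a vanishing theorem for the
following varieties.
Fix a dimension vector $\dd=(d_v)$ and spaces $V_v$ of dimension
$d_v$, and write $d_h=d_v$ for the sides $h$ of $v$.
Let $\rep_Q^\dd(k)$ be the space of representations $x=(x_a)$ of $Q$
on these spaces.
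Fix integers $r_a\geq 0$, $a\in Q_1$, such that
$$
\sum_{t(a)=h}r_a+\sum_{s(a)=h}r_a\leq d_h\qquad\text{for all }h\in H.
$$
For each vertex $v$ fix an ordering $(h,\bar h)$ of its sides and a
word $i_1,\ldots,i_l$ in the letters $1,\ldots,d_v-1$.
Consider the chains $F^0,\ldots,F^l$ of complete flags in $V_v$ with
$F^{j-1}_i=F^j_i$ for $i\neq i_j$, and put $F(h)=F^0$ and
$F(\bar h)=F^l$.
Let $S$ be the product, over all vertices, of the varieties of such
chains.
It is an iterated projective bundle.
Let $Z\subseteq S\times\rep_Q^\dd(k)$ be defined by
\begin{equation} \label{defZ}
x_a\bigl(F(s(a))_{d_{s(a)}-r_a+i}\bigr)\subseteq F(t(a))_i,
\qquad a\in Q_1,\quad 0\leq i\leq r_a.
\end{equation}
Then $Z$ is a vector bundle over $S$, in whose fibres $x_a$ is an
arbitrary upper triangular $r_a\times r_a$-matrix.
The projection $\pi:Z\to\rep_Q^\dd(k)$ is projective.
The divisors $F^{j-1}=F^j$, together with the divisors on which a
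diagonal entry of one of the triangular matrices vanishes, form a
simple normal crossing divisor $D$ on $Z$.

\begin{thm} \label{main2}
Assume that the characteristic of $k$ is $0$ or $2$.
Let $E$ be a principal divisor on $Z$ supported on $D$. Then
$$
H^i\bigl(Z,\CO_Z(\lfloor E/2^n\rfloor)\bigr)=0\qquad
\text{for all }i>0\text{ and }n\geq 0.
$$
\end{thm}

In Section~\ref{proof1} we derive Theorem~\ref{main1} from
Theorem~\ref{main2}.
The case $E=0$ suffices for direct sums of string modules.
The eigenvalues of the bands are fixed by means of the cellular
resolution of Hanlon, Hicks and Lazarev \cite{HHL}.
In Section~\ref{bimod} we use van der Kallen's filtrations to prove
the vanishing for $\CO_Z$ under a parity condition on $Q$.
Every quiver with sides has a double cover satisfying this condition.
In Section~\ref{proof2} we descend from the cover, which is the
reason for working in characteristic two.
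Section~\ref{remarks} contains examples and describes the cases which
our method leaves open.

\section{The proof of Theorem~\ref{main1}}
\label{proof1}

In this section $k$ has characteristic zero.
The orbit closure of $M$ does not change if we replace $A$ by
$\Lambda$.
By \cite{Bgeo}, it is a locally trivial bundle over a smooth variety,
whose fibre is the closure of the corresponding orbit of
$G=\prod_v\GL(V_v)$ in $\rep_Q^\dd(k)$.
From now on $\ov{\CO}_M$ denotes the latter closure.

Consider finite graphs whose nodes are labelled by vertices of $Q$
and whose oriented edges, called \emph{links}, are labelled
compatibly by arrows.
A node $p$ over $v$ has two sides $(p,h)$, where $h$ is a side of
$v$.
A link $p\to q$ with label $a$ uses the sides $(p,s(a))$ and
$(q,t(a))$.
A \emph{strand} is such a graph which is connected, uses no side
twice, and has no nontrivial automorphism.
Thus a strand is a path (a string) or a cycle (a band).
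The module of a string has the nodes as a basis, and the arrows act
along the links.
In each band $\gamma$ we mark one link.
If $T\in\GL_n(k)$, then $B(\gamma,T)$ has a copy of $k^n$ at each
node, the marked link acts by $T$, and the other links act by the
identity.

Decompose $M$ as in the introduction.
Let $\Gamma$ be the disjoint union of the strings of $M$, with their
multiplicities, and of $n_\gamma$ copies of each band $\gamma$, where
$n_\gamma$ is the size of $T_\gamma$.
Number the components of $\Gamma$ so that the cycles are
$\gamma_1,\ldots,\gamma_m$, with marked links $\ell_1,\ldots,\ell_m$.
Choose $\lambda_1,\ldots,\lambda_m\in k^\times$ so that the scalars
attached to the copies of $\gamma$ are the eigenvalues of $T_\gamma$,
counted with multiplicity.

Let $V_v$ have as a basis the nodes of $\Gamma$ over $v$, and let
$r_a$ be the number of links with label $a$.
For links $\ell$ and $\ell'$ with the same label $a$, let
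$e_{\ell,\ell'}\in\rep_Q^\dd(k)$ be the matrix unit in the component
$a$ which sends the source of $\ell'$ to the target of $\ell$.
Put
$$
x^0=\sum_{\ell\text{ unmarked}}e_{\ell,\ell}
+\sum_{b=1}^m\lambda_b\,e_{\ell_b,\ell_b}.
$$
Let $W$ be the affine space through $x^0$ spanned by the directions
$e_{\ell_b,\ell_c}$ with $\gamma_b\simeq\gamma_c$ and $b<c$.
An upper triangular matrix with nonzero superdiagonal entries has one
Jordan block for each eigenvalue.
Since $M$ is nonderogatory, a general point of $W$ is therefore
isomorphic to $M$.

Let $\Gamma^2$ be the graph whose nodes are the ordered pairs of nodes
of $\Gamma$ with the same label, and whose links are the ordered pairs
of links with the same label.
It uses no side twice, so its components are paths and cycles.
The next lemma is a version of putting curves in minimal position.

\begin{lem} \label{orders}
For each side $h$ of each vertex $v$ there is a total order $\leq_h$
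on the nodes over $v$, such that the following conditions hold.
\begin{enumerate}
\item[(1)] The targets of the links with label $a$ are the first
 $r_a$ nodes for $\leq_{t(a)}$, their sources are the last $r_a$
 nodes for $\leq_{s(a)}$, and the links match these two sets in an
 order preserving way.
\item[(2)] Each component of $\Gamma^2$ has at most one node $(p,q)$
 such that $p$ and $q$ are ordered differently on the two sides.
\item[(3)] Each cycle of $\Gamma^2$ consists of the pairs $(p,q)$ of
 corresponding nodes in two isomorphic cycles $\gamma_b$ and
 $\gamma_c$, possibly equal. On both sides, $p\leq_h q$ if and only
 if $b\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eps=1/10$.
We attach a real number $y(p,h)$ to each side of each node.
If $(p,h)$ is not used, then $y(p,h)=0$.
If it is used by a link whose other end is $(p',h')$, then
$$
y(p,h)=\pm 1+\eps\,y(p',\ov{h'}),
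$$
with the sign $+$ if the link starts at $(p,h)$ and $-$ if it ends
there.
By the contraction principle these equations have a unique solution,
and $|y|\leq 10/9$.
Hence $h$ and $y(p,h)$ determine, one after another, the labels and
directions of all links on the walk which leaves $p$ through the side
$h$.

Put $z(p,h)=y(p,h)+\eps\,y(p,\bar h)$.
This number is within $2/9$ of $-1$, $0$ or $1$, according as the
side is the end of a link, unused, or the start of a link.
If a link goes from $(p,h)$ to $(p',h')$, then
$$
z(p,h)-1=\eps\bigl(y(p,\bar h)+y(p',\ov{h'})\bigr)=z(p',h')+1.
$$
We define $\leq_h$ by the values of $z(-,h)$.
Ties are broken by the numbers of the components of $\Gamma$, and the
remaining ties by a fixed ordering of the links and the unused sides.
Then \textit{(1)} holds.

Let $(p_j,q_j)$ be the consecutive nodes of a component of
$\Gamma^2$, where the side $h_j^+$ of the $j$-th node is joined to the
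side $h_{j+1}^-$ of the next one.
For a cycle we let $j$ run periodically through $\BZ$.
Put
$$
u_j=y(p_j,h_j^-)-y(q_j,h_j^-),\qquad
w_j=y(p_j,h_j^+)-y(q_j,h_j^+).
$$
Then $u_{j+1}=\eps u_j$ and $w_j=\eps w_{j+1}$.
Therefore $z(p_j,h)-z(q_j,h)$ equals $\delta_j$ for $h=h_j^-$ and
$\delta_{j+1}$ for $h=h_j^+$, where
$$
\delta_j=\eps^{-j}\bigl(\eps^{2j}u_0+\eps w_0\bigr).
$$
If $(u_0,w_0)\neq(0,0)$, then the expression in parentheses is
strictly monotone in $j$ or is a nonzero constant.
It vanishes at most once, and by \textit{(1)} a tie is broken in the
same way at both ends of a link.
So the order of $p_j$ and $q_j$ changes at most once.

If $u_0=w_0=0$, then the walks from $p_0$ and from $q_0$ agree in
both directions.
Since strands have no nontrivial automorphisms, there is a unique
isomorphism between their components, and it takes $p_j$ to $q_j$.
Either $p_j=q_j$ for all $j$, or these nodes are always ordered by the
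numbers of the components.
This proves \textit{(2)}.
For a cycle, periodicity forces $u_0=w_0=0$, and \textit{(3)} follows.
\end{proof}

For each vertex we pass from $\leq_h$ to $\leq_{\bar h}$ by a shortest
sequence of transpositions of adjacent nodes.
This gives a reduced word $i_1,\ldots,i_l$ and a chain of orders,
hence a chain of coordinate flags.
We take the varieties $S$ and $Z$ defined by these words and by the
numbers $r_a$.
The coordinate flags form a point $o$ of $S$.
The fibre $\uu$ of $Z$ over $o$ has as a basis the $e_{\ell,\ell'}$
with $\ell\leq\ell'$, where links with the same label are ordered by
Lemma~\ref{orders}\,\textit{(1)}.
In particular $W\subseteq\uu$.

We now define the holonomy along $\gamma_b$ on $Z^\circ=Z\setminus D$.
If a node $p$ occupies position $i$ in the $j$-th order of its chain,
let $\CL_p^j$ be the line bundle $F^j_i/F^j_{i-1}$.
If the $j$-th transposition does not move $p$, then
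$\CL_p^{j-1}=\CL_p^j$.
If it moves $p$ from position $i$ to $i+1$ and $q$ from $i+1$ to $i$,
then the inclusions into $F^j_{i+1}=F^{j-1}_{i+1}$ induce maps
$$
\CL_p^{j-1}\to\CL_p^j\qquad\text{and}\qquad\CL_q^j\to\CL_q^{j-1}.
$$
Each of them has the reduced divisor $F^{j-1}=F^j$ as its divisor of
zeros.
Similarly, a link with label $a$ corresponds to a diagonal entry of
$x_a$, which is a map between the line bundles at the ends of the
link.
All these maps are invertible on $Z^\circ$.
Composing them and their inverses around $\gamma_b$, in the direction
of $\ell_b$, we get a $G$-invariant invertible function $\eta_b$ on
$Z^\circ$.
It equals $\lambda_b$ on $W$.

Let $D_1,\ldots,D_N$ be the components of $D$, where $D_b$ corresponds
to $\ell_b$ for $b\leq m$.
Write $\dv\eta_b=\sum_i c_{ib}D_i$.
By construction,
\begin{equation} \label{coeff}
(c_{ib})_{i,b\leq m}\text{ is the identity matrix,}\qquad
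\sum_{b=1}^m|c_{ib}|\leq 2\quad\text{for all }i.
\end{equation}
Put $f_b=\eta_b/\lambda_b$, and let $Y^\circ\subseteq Z^\circ$ be
defined by $f_1=\ldots=f_m=1$.

\begin{lem} \label{dense}
There is an irreducible component of $Y^\circ$ whose image under $\pi$
is a dense subset of $\ov{\CO}_M$.
\end{lem}

\begin{proof}
Let $U\subseteq\uu$ be spanned by the $e_{\ell_b,\ell_c}$ with
$\gamma_b\simeq\gamma_c$ and $b\leq c$, and put
$W'=(x^0+U)\cap Z^\circ$.
We claim that the action map $\mu:G\times W'\to Z^\circ$ is smooth at
$(1,x^0)$.
This suffices.
Indeed, $\mu^{-1}(Y^\circ)=G\times W$, so the irreducible set
$\mu(G\times W)$ contains a nonempty open subset of $Y^\circ$, and a
general point of $W$ is isomorphic to $M$.

Our words are reduced.
Hence a chain with $F^{j-1}\neq F^j$ for all $j$ is determined by its
two ends, which can be any pair of flags in the prescribed relative
position.
So the $G$-orbit of $o$ is open in $S$.
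The Lie algebra $\fs$ of the stabilizer has as a basis the matrix
units $e_{p,q}:q\mapsto p$ with $p\leq_h q$ on both sides $h$.
It remains to show that
$$
\uu=[\fs,x^0]+U.
$$

Call the side $h$ of a node $(p,q)$ of $\Gamma^2$ positive if
$p\leq_h q$.
The basis of $\fs$ is indexed by the nodes with two positive sides.
The basis of $\uu$ is indexed by the links of $\Gamma^2$ whose two
ends are positive, and we call these links positive.
Let $e_{p,q}\in\fs$.
The product $e_{p,q}x^0_a$ is nonzero exactly when $q$ is the target
of a link $\ell'$ with label $a$.
In this case $p$ is the target of a link $\ell$ with label $a$, by
Lemma~\ref{orders}\,\textit{(1)}, and the product is a nonzero
multiple of $e_{\ell,\ell'}$.
The product $x^0_ae_{p,q}$ is described dually.
Thus $[e_{p,q},x^0]$ has one nonzero term for each used side of
$(p,q)$, namely a multiple of the basis vector of the link using that
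side.

Consider a path of $\Gamma^2$.
By Lemma~\ref{orders}\,\textit{(2)} we may traverse it so that its
positive sides form an initial segment.
The node preceding a positive link then has two positive sides.
By induction along the path, the basis vectors of all its positive
links lie in $[\fs,x^0]$.
Now consider a cycle with a positive link.
By Lemma~\ref{orders}\,\textit{(3)} all its sides are positive, and it
contains a link $(\ell_b,\ell_c)$ with $e_{\ell_b,\ell_c}\in U$.
Starting the same induction from this link, we see that the basis
vectors of all its links lie in $[\fs,x^0]+U$.
\end{proof}

Let $\nu:Y\to Z$ be the normalization of the closure of $Y^\circ$.
For $\alpha\in\BR^m$ put
$$
c_i(\alpha)=\sum_b c_{ib}\alpha_b,\qquad
E_\alpha=\sum_i\lfloor c_i(\alpha)\rfloor D_i.
$$
The complex in the next proof is that of \cite{HHL}, see also
\cite{BS}, transplanted from a toric variety to $Z$.

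\begin{lem} \label{resolution}
The variety $Y$ has rational singularities.
The sheaf $\nu_*\CO_Y$ has a finite left resolution by finite direct
sums of sheaves $\CO_Z(E_\alpha)$.
\end{lem}

\begin{proof}
Over a small open subset $S'$ of $S$, the diagonal entries are linear
coordinates on the fibres of $Z$.
Together with local equations of those divisors $F^{j-1}=F^j$ which
meet $S'$, they define a smooth morphism $y:Z|_{S'}\to\BA^{N'}$.
Each $f_b$ is the product of a Laurent monomial in $y$ and a unit on
$S'$.
By \eqref{coeff} we can absorb this unit into the coordinate $y_b$.
Then $y$ is still smooth, and
$$
f^u=y^{c(u)}\qquad\text{for }u\in\BZ^m,
$$
where $f^u=\prod f_b^{u_b}$ and $c:\BZ^m\to\BZ^{N'}$ is the split
monomorphism given by the relevant forms $c_i$.
So over $S'$ the variety $Y^\circ$ is the preimage of the subtorus $T$
of $\BA^{N'}$ with character group $\BZ^{N'}/c(\BZ^m)$.
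Normalization commutes with smooth base change.
Hence $Y|_{S'}$ is the pull-back of the normalization $\wt{T}$ of the
closure of $T$.
Normal toric varieties have rational singularities, so the first claim
follows.
Note that $k[\wt{T}]$ has a basis indexed by $P/c(\BZ^m)$, where
$$
P=\BZ^{N'}\cap\bigl(\BR_{\geq 0}^{N'}+c(\BR^m)\bigr).
$$

The hyperplanes $c_i(\alpha)\in\BZ$, for the nonzero forms $c_i$, cut
$\BR^m$ into relatively open cells, which are bounded by
\eqref{coeff}.
On a cell $\sigma$ the divisor $E_\alpha$ has a constant value
$E_\sigma$, and $E_\sigma\leq E_\tau$ if $\tau$ is a face of $\sigma$.
The cellular boundary maps and the inclusions
$\CO_Z(E_\sigma)\subseteq\CO_Z(E_\tau)$ define a complex $\wt{\CC}$
with
$$
\wt{\CC}_j=\bigoplus_{\dim\sigma=j}\CO_Z(E_\sigma).
$$
The group $\BZ^m$ permutes the cells freely, with finitely many
orbits.
It acts on $\wt{\CC}$ by the isomorphisms
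$f^{-u}:\CO_Z(E_\sigma)\to\CO_Z(E_{\sigma+u})$.
The complex $\CC$ of coinvariants has terms of the required form.
Since $f^u=1$ on $Y^\circ$, restriction of functions maps $H_0(\CC)$
to the direct image of $\CO_{Y^\circ}$.
We check locally that this identifies $H_0(\CC)$ with $\nu_*\CO_Y$ and
that $\CC$ has no other homology.

Over $S'$ both complexes are flat pull-backs of the complexes defined
by the same formulas on $\BA^{N'}$, so we may work on $\BA^{N'}$.
There $\wt{\CC}$ is graded by $\BZ^{N'}$.
The monomial $y^n$ is a section of $\CO(E_\alpha)$ if and only if
$n+c(\alpha)\geq 0$.
Hence the part of degree $n$ is the cellular chain complex of the
convex polyhedron $\{\alpha;\;n+c(\alpha)\geq 0\}$, which is nonempty
exactly when $n\in P$.
Thus $\wt{\CC}$ resolves the span of the monomials $y^n$, $n\in P$.
This span and the terms of $\wt{\CC}$ are free modules over
$k[\BZ^m]$.
Taking coinvariants, we conclude that $\CC$ resolves $k[\wt{T}]$.
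\end{proof}

\begin{lem} \label{dyadic}
For every $\alpha\in\BR^m$ there is $\beta\in\BZ[1/2]^m$ with
$E_\alpha=E_\beta$.
\end{lem}

\begin{proof}
Let $L$ be the affine space of all $\beta$ such that
$c_i(\beta)=c_i(\alpha)$ whenever $c_i(\alpha)$ is an integer.
Then $E_\beta=E_\alpha$ for all $\beta\in L$ close to $\alpha$.
By \eqref{coeff}, each nontrivial equation of $L$ prescribes an
integral value for some $\beta_b$, $2\beta_b$ or $\beta_b\pm\beta_c$.
Join two variables if they occur in a common equation.
In each connected component all variables have the form
$\pm\beta_b+n$ with $n\in\BZ$, for one of them $\beta_b$.
This variable is either free or has a prescribed value in
$\frac12\BZ$.
Hence $L\cap\BZ[1/2]^m$ is dense in $L$.
\end{proof}

\noindent\textit{Deduction of Theorem~\ref{main1} from
Theorem~\ref{main2}.}
By Lemma~\ref{dyadic}, each $E_\alpha$ has the form
$\lfloor 2^{-n}\dv f^u\rfloor$ with $u\in\BZ^m$.
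Theorem~\ref{main2} and Lemma~\ref{resolution} give $H^i(Y,\CO_Y)=0$
for $i>0$.
By Lemma~\ref{dense}, a connected component $Y_0$ of $Y$ has a
projective surjection onto $\ov{\CO}_M$.
It factors through a morphism $g:Y_0\to X$ to the normalization $X$ of
$\ov{\CO}_M$.
As $X$ is affine, $Rg_*\CO_{Y_0}=g_*\CO_{Y_0}$.
This is a finite extension domain of the normal domain $\CO_X$, so a
multiple of the trace is a left inverse of $\CO_X\to Rg_*\CO_{Y_0}$.
By a theorem of Kov\'acs \cite[Theorem 1]{Kov}, if such a left inverse
exists and $Y_0$ has rational singularities, then so does $X$.
\qed

\section{Bimodules over Borel subgroups}
\label{bimod}

In this section the characteristic of $k$ is arbitrary.
Let $B_n\subseteq\GL_n$ be the group of invertible upper triangular
matrices and $\bb_n$ the space of all upper triangular matrices.
For $\mu\in\BZ^n$, let $\mu^-$ be the nondecreasing rearrangement of
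$\mu$ and $w$ the shortest permutation with $w\mu^-=\mu$.
Let $\sP(\mu)$ be the space of sections of
$\bigotimes_i(F_i/F_{i-1})^{\mu^-_i}$ over the Schubert variety
$X_w\subseteq\GL_n/B_n$.
Let $\sQ(\mu)\subseteq\sP(\mu)$ consist of the sections which vanish
outside the open cell of $X_w$.
Both $B_n$-modules have a simple socle of weight $\mu$.
We use the following known facts.
\begin{enumerate}
\item[(a)] On the Bott--Samelson variety of any word, the vector
 bundle associated with $\sP(\mu)$ has no higher cohomology, and its
 module of sections has the form $\sP(\mu')$.
\item[(b)] On $\GL_n/B_n$, the vector bundle associated with
 $\sQ(\lambda)\otimes\sP(\mu)$ has no higher cohomology, for any
 $\lambda$ and $\mu$.
\item[(c)] The $B_n\times B_n$-module $k[B_n]$ has an increasing
 exhaustive filtration whose factors are the modules
 $\sP(-\lambda)\boxtimes\sQ(\lambda)$, $\lambda\in\BZ^n$, each
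 occurring once.
\item[(d)] The sum of $\dim\sP(-\lambda)\cdot\dim\sQ(\lambda)$, over
 all $\lambda\in\BN^n$ with $\sum\lambda_i=j$, is the dimension of
 the part of degree $j$ of $k[\bb_n]$.
\end{enumerate}
Fact (a) follows by concatenating words: a globally generated line
bundle on $\GL_n/B_n$ has no higher cohomology on a Bott--Samelson
variety, and has the same sections there as on the image Schubert
variety \cite[Chapter 3]{BK}.
The cohomology in (b) is
$H^*(B_n,\sQ(\lambda)\otimes\sP(\mu)\otimes k[\GL_n])$.
The module $\sP(\mu)\otimes k[\GL_n]$ is filtered by modules
$\sP(\mu')$ (\cite{Mat}, \cite[Chapter 6]{vdK2}), and
$\sQ(\lambda)\otimes\sP(\mu')$ has no higher $B_n$-cohomology
\cite[Theorem 2.20]{vdK1}.
Fact (c) is \cite[Theorem 1.13]{vdK1}, see also \cite{BP}.
Fact (d) is Lascoux's nonsymmetric Cauchy identity \cite{Las}, since
the characters of $\sP$ and $\sQ$ are, up to relabelling, the key
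polynomials and the Demazure atoms.

We let $B_n\times B_n$ act on $\bb_n$ by $(g,g')x=gxg'^{-1}$.
For the following lemma and its extension to staircase matrices,
compare \cite{FKM}.
We include a proof because we need it in characteristic two.

\begin{lem} \label{cauchy}
The module $k[\bb_n]$ has a filtration with factors
$\sP(-\lambda)\boxtimes\sQ(\lambda)$, $\lambda\in\BN^n$, and a
filtration with factors $\sQ(-\lambda)\boxtimes\sP(\lambda)$,
$\lambda\in\BN^n$.
\end{lem}

\begin{proof}
Intersect the filtration (c) with the part of degree $j$ of
$k[\bb_n]$.
A nonzero factor is a submodule of some
$\sP(-\lambda)\boxtimes\sQ(\lambda)$, so it contains the socle, of
weight $(-\lambda,\lambda)$.
Since the coordinate $x_{pq}$ has weight $(-e_p,e_q)$, we get
$\lambda\in\BN^n$ and $\sum\lambda_i=j$.
By (d), every such $\lambda$ occurs and the submodule is the whole
module.

The inversion of $B_n$ exchanges the two actions, so (c) also holds
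with $\sP$ and $\sQ$ exchanged.
So does (d), because the dimensions of $\sP(\mu)$ and $\sQ(\mu)$ are
invariant under $\mu\mapsto(-\mu_n,\ldots,-\mu_1)$.
The same argument now gives the second filtration.
\end{proof}

\begin{lem} \label{blocks}
Let $r+r'\leq n$, $\lambda\in\BN^r$ and $\lambda'\in\BN^{r'}$, and put
$\mu=(-\lambda,0,\ldots,0,\lambda')\in\BZ^n$.
Let $B_n\to B_r\times B_{r'}$ be the projection onto the first and the
last diagonal block.
Then there are isomorphisms of $B_n$-modules
$$
\sP(\mu)\simeq\sP(-\lambda)\boxtimes\sP(\lambda'),\qquad
\sQ(\mu)\simeq\sQ(-\lambda)\boxtimes\sQ(\lambda').
$$
\end{lem}

\begin{proof}
Because of the signs of the entries, the shortest permutation sorting
$\mu$ acts separately on the first $r$ and on the last $r'$ places.
Its Schubert variety is the product of the two smaller Schubert
varieties, and the same holds for the open cell and the line bundle.
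The group $B_n$ acts on all of them through $B_r\times B_{r'}$.
\end{proof}

We call a quiver with sides \emph{even} if there is a partition
$H=H'\sqcup H''$ such that each vertex has one side in each part, and
each arrow has one end in each part.

\begin{prop} \label{even}
If $Q$ is even, then $H^i(Z,\CO_Z)=0$ for $i>0$.
\end{prop}

\begin{proof}
The direct image of $\CO_Z$ on $S$ is associated, by means of the
flags $F(h)$, with the module $\bigotimes_a k[\bb_{r_a}]$ over
$\prod_h B_{d_h}$.
Here $B_{d_{t(a)}}$ acts on $\bb_{r_a}$ from the left through its
first block, and $B_{d_{s(a)}}$ acts from the right through its last
block.
For each arrow take the filtration of Lemma~\ref{cauchy} which has the
module $\sQ$ at the end lying in $H'$.
By Lemma~\ref{blocks}, each graded part of the tensor product has a
finite filtration whose factors are outer tensor products of modules
$\sQ(\mu_h)$, $h\in H'$, and $\sP(\mu_h)$, $h\in H''$.

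By the K\"unneth formula it suffices to consider one vertex, with
sides $h\in H'$ and $\bar h\in H''$.
The variety of chains is fibred over the variety of flags $F(h)$, and
the fibre is a Bott--Samelson variety.
By (a), the derived direct image of the bundle associated with
$\sQ(\mu_h)\boxtimes\sP(\mu_{\bar h})$ is the bundle associated with
$\sQ(\mu_h)\otimes\sP(\mu')$, for some $\mu'$.
It has no higher cohomology, by (b).
\end{proof}

\section{The proof of Theorem~\ref{main2}}
\label{proof2}

Now $Q$ is an arbitrary quiver with sides.
Until the last paragraph of the section, $k$ has characteristic two,
and $\Fr$ denotes the absolute Frobenius morphism.
Recall that a smooth variety has a trace map
$\Tr:\Fr_*\omega^{-1}\to\CO$, and that it is Frobenius split if and
only if $\Tr(s)=1$ for some section $s$ of $\omega^{-1}$
\cite[Section 1.3]{BK}.
The construction below follows the method of canonical splittings,
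due to Mathieu \cite{Mat}, in the form used by He and Thomsen
\cite{HT} for $G$-Schubert varieties.

\begin{lem} \label{split}
The map $\CO_Z\to\Fr_*\CO_Z(D)$ has a left inverse.
\end{lem}

\begin{proof}
Let $\mathbf G=\prod_h\GL_{d_h}$ and $\mathbf B=\prod_h B_{d_h}$, and
let $g:S\to\mathbf G/\mathbf B$ be given by the flags $F(h)$.
Put
$$
\CL=\bigotimes_{h\in H}\ \bigotimes_{0<i<d_h}(\det F(h)_i)^{-1},
\qquad\St=H^0(\mathbf G/\mathbf B,\CL).
$$
Then $\St$ is the Steinberg module of $\mathbf G$, which is simple.
Write $D=D'+D''$, where $D'$ is the sum of the divisors $F^{j-1}=F^j$.
We regard $D'$ also as a divisor on $S$, with canonical section
$\sigma$.

We first treat the base.
The $j$-th step of a chain, with $i=i_j$, has relative tangent bundle
$$
\mathcal{H}om(F^j_i/F^j_{i-1},F^j_{i+1}/F^j_i)\simeq
\CO(\{F^{j-1}=F^j\})\otimes\det F^{j-1}_i\otimes(\det F^j_i)^{-1}.
$$
By induction, $\omega_S^{-1}\simeq g^*\CL(D')$.
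The components of $D'$ meet transversally in the variety $S_0$ of
constant chains, which is a product of flag varieties.
The restriction $\St\to H^0(S_0,\omega_{S_0}^{-1})$ is a
multiplication map of sections of ample line bundles, hence is
surjective, and $S_0$ is Frobenius split \cite[Chapters 2 and 3]{BK}.
So there is $s_0\in\St$ whose restriction has trace $1$.
In local coordinates one sees that
$\Tr_S(s_0\sigma)|_{S_0}=\Tr_{S_0}(s_0|_{S_0})$.
As $S$ is projective and connected, we get
\begin{equation} \label{trace}
\Tr_S(s_0\sigma)=1.
\end{equation}

Next we treat the fibre $\uu=\prod_a\bb_{r_a}$.
Let $R=k[\uu]$, let $R'\subseteq R$ be the subring of squares, and let
$\delta\in R$ be the product of all diagonal coordinates.
The squarefree monomials form a basis of $R$ over $R'$.
Let $\tau:R\to R'$ take the coefficient of the product of all
coordinates.
It generates the free $R$-module $\Hom_{R'}(R,R')$ of rank one.
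The units of $R$ are constant, so $\tau$ is $\mathbf B$-equivariant up
to a character.

The flags which differ from the standard ones only inside the first
and last blocks form a Schubert variety in $\mathbf G/\mathbf B$,
isomorphic to $\prod_a(\GL_{r_a}/B_{r_a})^2$.
Restriction of sections to it is surjective.
Steinberg modules are self-dual up to a character, so we obtain a
surjection from $\St$ onto $\bigotimes_a\St_a^*\boxtimes\St_a$.
Here $\St_a$ is the Steinberg module of $\GL_{r_a}$, of highest weight
$(r_a-1,\ldots,1,0)$.
Taking matrix coefficients and restricting them to triangular matrices
gives a linear map $\kappa:\St\to R$, which is $\mathbf B$-equivariant
up to a character.
The polynomials $\delta\kappa(s)$ are homogeneous of degree $\dim\uu$,
so $\tau(\delta\kappa(s))\in k$.
The coefficient between the lowest and the highest weight shows that
one of these polynomials is
$$
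\prod_{a\in Q_1}\prod_{j=1}^{r_a}\Delta_j(x_a),
$$
where $\Delta_j$ is the minor on the first $j$ rows and the last $j$
columns.
For a term order which selects the diagonal terms of minors, its
leading term is the product of all coordinates.
Thus $s\mapsto\tau(\delta\kappa(s))$ is a nonzero
$\mathbf B$-eigenvector in $\St^*$.
Such an eigenvector is unique up to a scalar.
So we may identify it with the evaluation $\St\to\CL_0$, where $\CL_0$
is the fibre of $\CL$ at the base point.
This determines the character, and shows that
$$
\St\otimes\delta^{-1}R\to R'\otimes\CL_0,\qquad
s\otimes f\mapsto\tau(\delta\kappa(s)f),
$$
is $\mathbf B$-equivariant.
It is also $R'$-linear.

Let $\rho:Z\to S$ be the projection and $\CA=\rho_*\CO_Z$.
The sheaves on $S$ associated with $R$, $R'$ and $\delta^{-1}R$ are
$\CA$, $\Fr^*\CA$ and $\rho_*\CO_Z(D'')$.
The bundle associated with the $\mathbf G$-module $\St$ is trivial.
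Hence $s_0$ defines a $\Fr^*\CA$-linear map
$$
\rho_*\CO_Z(D'')\to\Fr^*\CA\otimes g^*\CL,\qquad
1\mapsto 1\otimes s_0.
$$
Twisting by $D'$ and applying $\Fr_*$ and the projection formula, we
obtain $\CA$-linear maps
$$
\rho_*\Fr_*\CO_Z(D)\to\CA\otimes\Fr_*\omega_S^{-1}
\xrightarrow{1\otimes\Tr}\CA.
$$
The composition sends $1$ to $1$, by \eqref{trace}.
Since $\rho$ is affine, this is the required left inverse.
\end{proof}

The next lemma uses Smith theory for \'etale cohomology with
coefficients in $\BF_2$.
The idea of combining it with the Artin--Schreier sequence appears in
\cite[Section 7]{Ser}, see also \cite{IZ}.

\begin{lem} \label{smith}
$H^i_\et(\pi^{-1}(x),\BF_2)=0$ for all $x\in\rep_Q^\dd(k)$ and $i>0$.
\end{lem}

\begin{proof}
We define a double cover $\wt{Q}$ of $Q$.
Its set of sides is $H\times\BZ/2$, and the side opposite to $(h,j)$
is $(\bar h,j+1)$.
For $a\in Q_1$ and $j\in\BZ/2$ it has an arrow from $(s(a),j)$ to
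$(t(a),j+1)$.
The second coordinate shows that $\wt{Q}$ is even.
Lift the spaces $V_v$, the numbers $r_a$ and the words to $\wt{Q}$,
and let $\wt{\pi}$ be the resulting projection from $\wt{Z}$ to the
space of representations of $\wt{Q}$.

By Proposition~\ref{even}, $R^i\wt{\pi}_*\CO=0$ for $i>0$.
The sheaf $\wt{\pi}_*\CO$ is a finite algebra over the base, so
$f\mapsto f^2-f$ is surjective on it in the \'etale topology.
The Artin--Schreier sequence gives $R^i\wt{\pi}_*\BF_2=0$ for $i>0$.
By proper base change, the fibres of $\wt{\pi}$ have no higher
cohomology with coefficients in $\BF_2$.

Let $X$ be the fibre of $\wt{\pi}$ over the pull-back of $x$ to
$\wt{Q}$.
The covering involution $\iota$ acts on the projective scheme $X$.
Up to nilpotents, its fixed locus $X^\iota$ is $\pi^{-1}(x)$.
Let $\psi:X\to X/\iota$ be the quotient map.
Let $\mathcal J$ be the extension by zero of the constant sheaf
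$\BF_2$ from the complement of $\psi(X^\iota)$.
On $X/\iota$ there is a sequence
$$
0\to\mathcal J\to\psi_*\BF_2\to
\mathcal J\oplus\psi_*(\BF_2|_{X^\iota})\to 0,
$$
in which the surjection consists of $1+\iota$ and the restriction.
It is exact, as one checks on stalks.
For $i>0$ it gives an embedding
$$
H^i_\et(\mathcal J)\oplus H^i_\et(X^\iota,\BF_2)\hookrightarrow
H^{i+1}_\et(\mathcal J).
$$
The group on the right is zero for large $i$.
By descending induction, both groups on the left vanish for all $i>0$.
\end{proof}

\begin{prop} \label{acyclic}
$H^i(Z,\CO_Z)=0$ for $i>0$.
\end{prop}

\begin{proof}
Suppose that $K=H^i(Z,\CO_Z)$ is nonzero for some $i>0$.
It is a finitely generated module over the coordinate ring $C$ of
$\rep_Q^\dd(k)$.
The Frobenius morphism induces an additive map $\varphi:K\to K$ with
$\varphi(c\xi)=c^2\varphi(\xi)$.
By Lemma~\ref{split}, $\varphi$ is injective on $K$ and on its
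localizations.
In particular, the annihilator $I$ of $K$ is a radical ideal.

After inverting one element of $C$, we may therefore assume that $C/I$
is a domain and that $K$ is free over it, of rank $n>0$.
Since $\varphi^n\neq 0$, there is a maximal ideal $\mm\supseteq I$ such
that $\varphi^n$ is nonzero on the $n$-dimensional space $K/\mm K$.
Then $\varphi$ is not nilpotent on this space.
As $k$ is algebraically closed, it has a nonzero fixed vector there.
Let $\xi\in K$ be a lift of this vector.
We have $\varphi^{j+1}(\xi)-\varphi^j(\xi)\in\mm^{2^j}K$, so the
sequence $\varphi^j(\xi)$ converges to a nonzero fixed element of the
$\mm$-adic completion of $K$.

By the theorem on formal functions, $H^i(X,\CO_X)$ contains a nonzero
$\varphi$-fixed class for some infinitesimal thickening $X$ of the
fibre of $\pi$ over $\mm$.
By the Artin--Schreier sequence, this class comes from
$H^i_\et(X,\BF_2)$.
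This contradicts Lemma~\ref{smith}.
\end{proof}

Let now $E$ and $n$ be as in Theorem~\ref{main2}, and put
$E'=\lfloor E/2^n\rfloor$.
Iterating Lemma~\ref{split} shows that
$\CO_Z\to\Fr^n_*\CO_Z((2^n-1)D)$ splits.
Since
$$
0\leq E-2^nE'\leq(2^n-1)D,
$$
the map $\CO_Z\to\Fr^n_*\CO_Z(E-2^nE')$ splits as well.
Twisting by $E'$, we see that $\CO_Z(E')$ is a direct summand of
$\Fr^n_*\CO_Z(E)\simeq\Fr^n_*\CO_Z$.
By Proposition~\ref{acyclic} it has no higher cohomology.
This proves Theorem~\ref{main2} in characteristic two.

Finally, let $k$ have characteristic zero.
The varieties $S$ and $Z$ and the components of $D$ are defined over
$\BZ$, where $Z$ is still a vector bundle over an iterated projective
bundle.
So the Picard group of $Z$ over any field is identified with that of
$S$ over $\BZ$.
In particular, the divisor with the same coefficients as $E$ is
principal in characteristic two.
The direct image of $\CO_Z(E')$ on $S$ is a direct sum of vector
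bundles defined over $\BZ$, and none of them has higher cohomology in
characteristic two.
As $S$ is projective and flat over $\BZ$, semicontinuity gives the
same vanishing over $k$.
The proof of Theorem~\ref{main2} is complete.

\section{Corollaries and remarks}
\label{remarks}

\textbf{\ref{remarks}.1.}
The quiver with one vertex and two loops can be given sides in two
ways.
The resulting algebras are $k[X,Y]/(XY)$, studied by Gelfand and
Ponomarev \cite{GP}, and $k\langle X,Y\rangle/(X^2,Y^2)$.
The first quiver is even and the second is not.
For them Theorem~\ref{main1} is a statement about pairs of matrices.

\begin{cor}
Let $k$ have characteristic zero and let $(X,Y)$ be a pair of
$d\times d$-matrices with $XY=YX=0$ or with $X^2=Y^2=0$.
If the pair is indecomposable, or more generally nonderogatory, then
the closure of its simultaneous conjugacy class has a normalization
with rational singularities.
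\end{cor}

\noindent\textbf{\ref{remarks}.2.}
In the situation of Theorem~\ref{main1}, the variety $\ov{\CO}_M$ is
Cohen--Macaulay and has a rational singularity at each of its normal
points.
The failure of the Cohen--Macaulay property found in \cite{Zbad} is
thus confined to the nonnormal locus, and the same is true for every
direct sum of string modules.
\bigskip

\noindent\textbf{\ref{remarks}.3.}
We have not treated modules with two band summands in the same tube,
such as $B(\gamma,\lambda)\oplus B(\gamma,\lambda)$.
A nonuniserial indecomposable projective-injective module over a
special biserial algebra is a band module over $\Lambda$, so repeated
summands of this kind are also excluded.
The hypothesis on $M$ is used only to identify the general point of
$W$.
For other Jordan types one has to impose, in addition, the vanishing
of some off-diagonal entries of the holonomy.
These equations are not binomial, and Lemma~\ref{resolution} does not
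apply to them.
We do not know whether Theorem~\ref{main1} holds for all modules.
\bigskip

\noindent\textbf{\ref{remarks}.4.}
Proposition~\ref{even} holds in every characteristic, and
Theorem~\ref{main2} holds in characteristic two.
However, the last step in the proof of Theorem~\ref{main1} uses the
trace and the theorem of Kov\'acs, which require characteristic zero.
We leave open whether the normalized orbit closures are
Cohen--Macaulay in every characteristic.

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and B. Sturmfels,
\textit{Cellular resolutions of monomial modules},
J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{BZ1} G. Bobi\'nski and G. Zwara,
\textit{Normality of orbit closures for Dynkin quivers of type
$\BA_n$}, Manuscripta Math. \textbf{105} (2001), 103--109.

\bibitem{BZ2} G. Bobi\'nski and G. Zwara,
\textit{Schubert varieties and representations of Dynkin quivers},
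Colloq. Math. \textbf{94} (2002), 285--309.

\bibitem{Bgeo} K. Bongartz,
\textit{A geometric version of the Morita equivalence},
J. Algebra \textbf{139} (1991), 159--171.

\bibitem{BK} M. Brion and S. Kumar,
\textit{Frobenius Splitting Methods in Geometry and Representation
Theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem{BP} M. Brion and P. Polo,
\textit{Large Schubert varieties},
Represent. Theory \textbf{4} (2000), 97--126.

\bibitem{BR} M. C. R. Butler and C. M. Ringel,
\textit{Auslander--Reiten sequences with few middle terms and
applications to string algebras},
Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{CB} W. Crawley-Boevey,
\textit{Classification of modules for infinite-dimensional string
algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3289--3313.

\bibitem{FKM} E. Feigin, A. Khoroshkin and Ie. Makedonskyi,
\textit{Cauchy identities for staircase matrices}, arXiv:2411.03117.

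\bibitem{GP} I. M. Gelfand and V. A. Ponomarev,
\textit{Indecomposable representations of the Lorentz group},
Russian Math. Surveys \textbf{23} (1968), no. 2, 1--58.

\bibitem{HHL} A. Hanlon, J. Hicks and O. Lazarev,
\textit{Resolutions of toric subvarieties by line bundles and
applications}, Forum Math. Pi \textbf{12} (2024), arXiv:2303.03763.

\bibitem{HT} X. He and J. F. Thomsen,
\textit{Frobenius splitting and geometry of $G$-Schubert varieties},
Adv. Math. \textbf{219} (2008), 1469--1512.

\bibitem{IZ} L. Illusie and W. Zheng,
\textit{Odds and ends on finite group actions and traces},
Int. Math. Res. Not. (2013), no. 1, 1--62.

\bibitem{vdK1} W. van der Kallen,
\textit{Longest weight vectors and excellent filtrations},
Math. Z. \textbf{201} (1989), 19--31.

\bibitem{vdK2} W. van der Kallen,
\textit{Lectures on Frobenius Splittings and $B$-modules},
Tata Institute of Fundamental Research, 1993.

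\bibitem{Kov} S. J. Kov\'acs,
\textit{A characterization of rational singularities},
Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{KP} H. Kraft and C. Procesi,
\textit{Closures of conjugacy classes of matrices are normal},
Invent. Math. \textbf{53} (1979), 227--247.

\bibitem{Las} A. Lascoux,
\textit{Double crystal graphs}, in: Studies in Memory of Issai Schur,
Progr. Math. \textbf{210}, Birkh\"auser, 2003, 95--114.

\bibitem{LW} A. C. L\H{o}rincz and J. Weyman,
\textit{Free resolutions of orbit closures of Dynkin quivers},
Trans. Amer. Math. Soc. \textbf{372} (2019), 2715--2734.

\bibitem{Mat} O. Mathieu,
\textit{Filtrations of $G$-modules},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{23} (1990), 625--644.

\bibitem{MT} V. B. Mehta and V. Trivedi,
\textit{The variety of circular complexes and $F$-splitting},
Invent. Math. \textbf{137} (1999), 449--460.

\bibitem{Ser} J.-P. Serre,
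\textit{How to use finite fields for problems concerning infinite
fields}, arXiv:0903.0517.

\bibitem{SZ} A. Skowro\'nski and G. Zwara,
\textit{Derived equivalences of selfinjective algebras preserve
singularities}, Manuscripta Math. \textbf{112} (2003), 221--230.

\bibitem{Zbad} G. Zwara,
\textit{An orbit closure for a representation of the Kronecker quiver
with bad singularities}, Colloq. Math. \textbf{97} (2003), 81--86.

\bibitem{Zreg} G. Zwara,
\textit{Regularity in codimension one of orbit closures in module
varieties}, J. Algebra \textbf{283} (2005), 821--848.

\end{thebibliography}

\end{document}
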